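\documentclass[12pt]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pr}{\mathrm{pr}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}

\newcommand{\OO}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
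\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[The obstruction to lifting isometries]{The obstruction to lifting isometries of orbit spaces without boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider orthogonal representations of compact groups whose identity components have orbit spaces without boundary. We determine exactly which isometries between their orbit spaces lift to isometries of the Euclidean spaces. The only obstruction is a sign, attached to the points whose slice representation is the quaternionic Hopf action or a circle extension of it. Consequences include a formula for the full isometry group of most orbit spaces. We also answer in the negative a question of Gorodski and Lytchak on reduced representations.
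\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a Euclidean vector space and $G\subset\OO(V)$ a closed subgroup, with identity component $G_0$ and Lie algebra $\g$. The distance between orbits turns the \emph{orbit space} $V/G$ into an Alexandrov space, so $\Isom(V/G)$ is a Lie group \cite{FY94}. Given a second closed subgroup $G'\subset\OO(V')$, we say that an isometry $\varphi:V/G\to V'/G'$ \emph{lifts} if it is induced by an isometry $V\to V'$.

For finite groups every isometry lifts, see \cite{Swartz02,Mendes21}. For arbitrary $G$, Mendes \cite{Mendes21}, building on \cite{AR17,Schwarz80}, proved that the elements of the identity component $\Isom(V/G)_0$ lift, even equivariantly, and gave examples with boundary in which other isometries do not. Here the \emph{boundary} is the closure of the union of the strata of codimension one. Its presence is exceptional: a connected simple group has only finitely many representations with boundary and without trivial factors \cite{GKW}.

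In the absence of boundary, Gorodski and Lytchak \cite{GL14} showed that $V/G$ determines $\dim V$, and Alexandrino and Radeschi \cite{AR15} showed that isometries are smooth. The algebraic lifting theorems of Kuttler \cite{Kuttler11} and Schwarz \cite{Schwarz14} then apply to certain families: finite extensions of tori, most representations of classical invariant theory, and sufficiently large representations containing the adjoint one. Schwarz also found automorphisms of algebraic quotients that do not lift.

In this article we solve the lifting problem for all isometries, and for all representations such that
\begin{equation}\tag{$*$}\label{E:star}
V/G_0 \text{ has no boundary.}
\end{equation}
If $V/G$ has no boundary, then \eqref{E:star} holds for $G$ and for every group with an isometric orbit space. It also holds for all finite groups.

The obstruction comes from the action of $\Sp(1)$ on $\HH^2$ by scalars. The quotient of the unit sphere is a round $S^4$, and only its orientation-preserving isometries lift. We say that $K\subset\OO(S)$ is \emph{of Hopf type} if $S/K$ has no boundary and, under some linear isometry $S\cong\HH^2$, the group $K$ is $\Sp(1)$ or $\Sp(1)\cdot C$ for a circle $C\subset\Sp(2)$. We call $q\in V$ a \emph{Hopf point} if $(G_q)_0$, acting on the non-trivial part of its slice representation, is of Hopf type. A canonically oriented $4$-sphere is attached to such a point. An isometry taking one Hopf orbit to another either preserves or reverses these orientations, and accordingly has \emph{sign} $+1$ or $-1$ there, see Section \ref{S:hopf}. Our main result is:

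\begin{maintheorem}\label{MT}
Let $G\subset\OO(V)$ and $G'\subset\OO(V')$ satisfy \eqref{E:star}, and let $\varphi:V/G\to V'/G'$ be an isometry. Then $\varphi$ takes Hopf orbits to Hopf orbits, and it lifts if and only if its sign is $+1$ at every Hopf point. A lift conjugates $G$ to $G'$, and is unique up to $G'$.
\end{maintheorem}

The proof is by induction on $\dim G$. Lifts on the slices define a holomorphic principal bundle on the complement of the null cone in $\PP(V\otimes\C)$, and $\varphi$ lifts as soon as this bundle is trivial on one plane. The metric makes it trivial on a line, and a computation with Chern characters does the rest, except for the groups of Hopf type.

Under \eqref{E:star}, Theorem \ref{MT} contains the theorem of Mendes, and its proof does not use the isotopy lifting theorem of \cite{Schwarz80}. Without \eqref{E:star} it is false, and we obtain no lifting criterion in that case. See Remarks \ref{R:boundary} and \ref{R:mendes}.

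Hopf points are rare, and can usually be excluded by comparing two trace forms. Write $SV$ for the unit sphere, so that $\Isom(SV/G)$ is the group of isometries of $V/G$ fixing the origin, and $N(G)$ for the normalizer of $G$ in $\OO(V)$.

\begin{maintheorem}\label{MT:rigid}
Let $G\subset\OO(V)$ satisfy \eqref{E:star} and have no Hopf points. Then $\Isom(SV/G)=N(G)/G$, and among groups satisfying \eqref{E:star} the metric space $V/G$ determines $G\subset\OO(V)$ up to conjugacy. There are no Hopf points if $\tr_V(\xi^2)\neq\tr_\g((\ad\xi)^2)$ for all non-zero $\xi\in[\g,\g]$.
\end{maintheorem}

For simple $\g$, the last condition says that $V\otimes\C$ and the adjoint representation have different Dynkin indices. Gorodski and Lytchak asked whether, for irreducible reduced representations, the isometry group can be much larger than $N(G)/G$ \cite[Question 1.3]{GL14}. Here \emph{reduced} means that $\dim G$ is minimal among the representations with isometric orbit spaces, as is the case under \eqref{E:star}. We obtain a sharp bound, with no irreducibility assumption:

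\begin{maintheorem}\label{MT:index}
Let $G\subset\OO(V)$ satisfy \eqref{E:star}, and let $h$ be the number of connected components of the set of Hopf orbits in $V/G$. Then $N(G)/G$ has index at most $2^h$ in $\Isom(SV/G)$. For every $h$ there is a representation attaining this bound.
\end{maintheorem}

They also asked whether effective reduced representations with isometric orbit spaces must be orbit-equivalent \cite[Question 1.2]{GL14}. Theorem \ref{MT:rigid} gives a positive answer in its range, but Hopf points lead to a negative answer in general:

\begin{maintheorem}\label{MT:example}
Let $\SU(3)\times\U(1)$ and $\U(3)$ act on $\C^3\oplus\C^3\oplus\C^3$ by
\begin{align*}
(g,\zeta)\cdot(v_1,v_2,v_3)&=(\zeta gv_1,\ gv_2,\ gv_3),\\
k\cdot(v_1,v_2,v_3)&=(kv_1,\ (\det k)^{-1}kv_2,\ (\det k)^{-1}kv_3).
\end{align*}
These representations are effective and reduced, and their orbit spaces are isometric and have no boundary. They are not orbit-equivalent.
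\end{maintheorem}

Section \ref{S:slices} deals with the passage to identity components and slices, and Section \ref{S:complex} with the complexification. Section \ref{S:hopf} defines the sign and singles out the groups of Hopf type among small representations. Theorem \ref{MT} is proved in Section \ref{S:lifting}, and the other three theorems in Section \ref{S:computing}.

\section{Identity components and slices}\label{S:slices}

From now on $G\subset\OO(V)$ and $G'\subset\OO(V')$ satisfy \eqref{E:star}, the quotient maps are $\pi,\pi'$, and $\varphi:V/G\to V'/G'$ is an isometry. We put $n=\dim V$ and $c=\dim V/G$. The normal space to the orbit through $q$ is $\nu_q=(\g q)^\perp$, and $S_q\subset\nu_q$ is the orthogonal complement of the vectors fixed by $(G_q)_0$. We use the following known facts.
\begin{enumerate}[(F1)]
\item If $V/G$ is isometric to the orbit space of any representation $U$, then $\dim V\leq\dim U$ \cite[Proposition 1.1]{GL14}.
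\item The set $V_\reg$ of principal points projects onto the set of Riemannian manifold points of $V/G$. If the orbit space of a normal subgroup of finite index has boundary, so does that of the whole group \cite[Section 2.2]{GL14}.
\item An isometry between orbit spaces is the product of an isometry between the subspaces of fixed vectors and an origin-preserving isometry between the quotients of their orthogonal complements \cite[Section 5.1]{GL14}.
\item If $G$ is connected and non-trivial, then $c\geq3$, since otherwise $V/G$ would be a ray or a planar sector.
\end{enumerate}

\begin{lemma}\label{L:basic}
In the notation above:
\begin{enumerate}[(a)]
\item Principal isotropy groups are trivial, $\dim V=\dim V'$, and $\dim G=\dim G'$.
\item An isometry of $V$ preserving every orbit belongs to $G$. Hence a lift of $\varphi$ conjugates $G$ to $G'$ and is unique up to $G'$.
\item Every slice representation $(G_q,\nu_q)$ is faithful and satisfies \eqref{E:star}.
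\end{enumerate}
\end{lemma}
\begin{proof}
These arguments are as in \cite{GL14,Mendes21}. For a principal isotropy group $H$, the space $V/G$ is isometric to $V^H/N_G(H)$. So (a) follows from (F1). The isometries preserving every orbit form a closed subgroup of $\OO(V)$, whose identity component has the same orbits as $G_0$. By (a) it acts freely on a generic orbit, on which $G$ is transitive. This gives (b). The kernel of a slice representation lies in a principal isotropy group. Finally, $\nu_q/(G_0)_q$ is a local model for $V/G_0$ and so has no boundary, and (c) follows from (F2).
\end{proof}

\begin{lemma}\label{L:cover}
The isometry $\varphi$ is covered by an isometry $\tilde\varphi:V/G_0\to V'/G_0'$, unique up to $G'$. Let $\varphi^\perp$ be the origin-preserving factor of $\tilde\varphi$ given by {\rm(F3)}. Then $\varphi$ lifts if and only if $\varphi^\perp$ lifts.
\end{lemma}
\begin{proof}
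We argue with orbifold coverings, compare \cite[Section 3]{GL14}. Let $V_f$ be the set of points with finite isotropy. The tangent cone at $\pi(q)$ is $\nu_q/G_q$, and $\dim\nu_q=c+\dim G_q$. By (F1), this cone is a finite quotient of $\R^c$ exactly when $q\in V_f$. Thus $\varphi$ restricts to an isometry of Riemannian orbifolds $V_f/G\to V_f'/G'$.

By (F4) applied to the slices, $V\setminus V_f$ is a finite union of submanifolds of codimension at least three. So $V_f$ is simply connected, and $V_f/G_0$ is the universal orbifold cover of $V_f/G$. An isometry of Riemannian orbifolds lifts to the universal covers, uniquely up to deck transformations \cite{Lange20}. Passing to completions gives $\tilde\varphi$.

A lift of $\varphi$ takes connected components of orbits to connected components of orbits, so it induces $\tilde\varphi$ after composition with an element of $G'$. Conversely, a lift of $\tilde\varphi$ is a lift of $\varphi$. The Euclidean factor of $\tilde\varphi$ plays no role.
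\end{proof}

Let $\varphi(\pi(q))=\pi'(q')$. The induced isometry of tangent cones will be written $d\varphi_q:\nu_q/G_q\to\nu_{q'}/G'_{q'}$. Since $\varphi$ preserves shortest paths,
\begin{equation}\label{E:exp}
\varphi(\pi(q+x))=\pi'(q'+x')\qquad\text{if $x\in\nu_q$ is short and } d\varphi_q[x]=[x'].
\end{equation}
We put
\[\varphi_q=(d\varphi_q)^\perp:\ S_q/(G_q)_0\to S_{q'}/(G'_{q'})_0.\]
These maps do not change when $\varphi$ is replaced by $\tilde\varphi$ or, at the points of its domain, by $\varphi^\perp$. We say that $\varphi$ \emph{lifts near $q$} if there is a smooth map $u$ from a neighborhood of $q$ to $V'$ with $\pi'u=\varphi\pi$.

\begin{lemma}\label{L:germs}
Let $q\in V$.
\begin{enumerate}[(a)]
\item For all sufficiently short $x\in\nu_q$, the slice representation of $G$ at $q+x$ is equivalent to that of $G_q$ at $x$, and $\varphi$ lifts near $q+x$ if and only if $d\varphi_q$ lifts near $x$.
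\item $\varphi$ lifts near $q$ if and only if $d\varphi_q$ lifts, if and only if $\varphi_q$ lifts.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is part of the slice theorem. That theorem also gives a smooth retraction of a neighborhood of $q$ into $q+\nu_q$ which moves points within their orbits, and likewise at $q'$. Together with \eqref{E:exp}, this proves (a).

For (b) we use the rescaling argument of \cite{Mendes21}. If $w$ is a smooth lift of $d\varphi_q$ near $0$, then so is $t^{-1}w(t\,\cdot)$ for $t>0$. Hence the derivative of $w$ at $0$ induces $d\varphi_q$. It preserves norms, and it is onto because $\dim\nu_q=\dim\nu_{q'}$. Now apply (a) with $x=0$, and Lemma \ref{L:cover}.
\end{proof}

\section{Complexifying the orbit space}\label{S:complex}

In this section $G$ and $G'$ are connected and non-trivial, and $\varphi$ preserves the origin. Let $W=V\otimes\C$ and $W'=V'\otimes\C$, with the complex bilinear extensions of the inner products, and let $G_\C$, $G'_\C$ be the complexified groups.

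As there is no boundary, $\varphi$ and $\varphi^{-1}$ pull back smooth invariant functions to smooth invariant functions \cite[Theorem 1.4]{AR15}. They commute with dilations, and a smooth homogeneous function is a polynomial. So $\varphi$ identifies the two graded algebras of invariant polynomials, and we write $f$, $f'$ for corresponding elements. The two algebraic quotients become one variety $Z$, with quotient maps
\[\rho:W\to Z,\qquad \rho':W'\to Z.\]
The \emph{null cone} is $\cN=\rho^{-1}(\rho(0))$, and $\cN'$ is defined similarly.

Suppose that $\varphi$ lifts near $q$, and let $\Lambda:\nu_q\to\nu_{q'}$ be a lift of $d\varphi_q$. Since $\varphi$ commutes with dilations, $\Lambda q=q'$. By \eqref{E:exp}, $f'\Lambda=f$ near $q$ in $\nu_q$, and therefore
\begin{equation}\label{E:Lambda}
\rho'\Lambda=\rho\qquad\text{on }\nu_q\otimes\C.
\end{equation}
This applies to every $q\in V_\reg$, where $d\varphi_q$ is itself a linear isometry.

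We recall two results from invariant theory. First, if $a\in V$ and $b\in\nu_a$, then the $G_\C$-orbit of $a+ib$ is closed, with isotropy group $(G_a\cap G_b)_\C$, and every closed orbit contains such a point \cite{KN79,Schwarz89}. Second, the closed orbits with trivial isotropy form a Zariski open set $Z_\pr\subset Z$, over which $W_\pr=\rho^{-1}(Z_\pr)$ is a principal $G_\C$-bundle \cite{Luna73}.

\begin{lemma}\label{L:plane}
The two representations define the same set $Z_\pr$. There are a point $p\in V_\reg$ and a real $2$-plane $P\subset\nu_p$ with $(P\otimes\C)\setminus0\subset W_\pr$. In particular, $W\setminus W_\pr$ has codimension at least two.
\end{lemma}
\begin{proof}
If $G_a\cap G_b$ is non-trivial, the real span of $a$ and $b$ misses $V_\reg$. It follows that $Z\setminus Z_\pr$ is the Zariski closure of $\rho(V\setminus V_\reg)$, and the first claim follows from (F2).

For a non-principal stratum $M\subset V$, the semi-algebraic set of pairs $(y,p)$ with $y\in M$ and $p\in\nu_y$ has dimension $n+\dim M/G\leq n+c-2$. The conditions $p\in\nu_y$ and $y\in\nu_p$ are equivalent. So for generic $p\in V_\reg$, the cone $\nu_p\setminus V_\reg$ has dimension at most $c-2$, and we may choose $x\in\nu_p$ outside $(\nu_p\setminus V_\reg)+\R p$. Let $P$ be the span of $p$ and $x$. Then $P\setminus0\subset V_\reg$, and $b\in\nu_a$ for all $a,b\in P$. Hence every non-zero point of $P\otimes\C$ has a closed orbit with trivial isotropy. The closed cone $W\setminus W_\pr$ meets this complex $2$-plane only at $0$, which gives the last claim.
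\end{proof}

We will repeatedly use the following consequence, as is done in \cite{Schwarz14}. Let $U\subset W$ be open and let $u_1,u_2:U\to W'$ be holomorphic, with $\rho'u_1=\rho'u_2=\rho$. Then
\begin{equation}\label{E:compare}
u_1=g\,u_2\qquad\text{for a unique holomorphic map } g:U\to G'_\C.
\end{equation}
Indeed, $g$ exists uniquely on $U\cap W_\pr$. It extends across codimension two as a matrix-valued map, and $G_\C'$ is closed in $\operatorname{End}(W')$.

\begin{lemma}\label{L:real}
If there is a complex linear map $\Phi:W\to W'$ with $\rho'\Phi=\rho$, then $\varphi$ lifts.
\end{lemma}
\begin{proof}
Take $p\in V_\reg$ and $p'\in V'$ over $\varphi(\pi(p))$. Composing with an element of $G'_\C$, we may assume $\Phi p=p'$. The conjugate map $\bar\Phi$ has the same properties, so $\bar\Phi=g\Phi$ as in \eqref{E:compare}. The map $g:W\to G'_\C$ is invariant under scaling, hence constant, and $g(p)=1$. Thus $\Phi$ is real. It induces $\varphi$ because invariants separate real orbits, and in particular it preserves norms.
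\end{proof}

The next lemma is essentially Schwarz's lifting theorem for tori \cite{Schwarz14}. In our setting it has a short proof.

\begin{lemma}\label{L:torus}
If $G$ or $G'$ is a torus, then $\varphi$ lifts.
\end{lemma}
\begin{proof}
Inverting $\varphi$ if necessary, assume that $G'$ is a torus. The quotient of $W_\pr\times_ZW'$ by scalars is an algebraic principal $G'_\C$-bundle over $\PP(W_\pr)$. It is given by a tuple of line bundles, each the restriction of some $\cO(k)$. By \eqref{E:Lambda} at $p$, it has a section over the line $\PP(P\otimes\C)$, so every $k$ is zero. A global section is a morphism $\Phi:W_\pr\to W'$, homogeneous of degree one, with $\rho'\Phi=\rho$. It extends to $W$ by Lemma \ref{L:plane}, so it is linear, and Lemma \ref{L:real} applies.
\end{proof}

\section{Groups of Hopf type}\label{S:hopf}

Let $K\subset\OO(S)$ be of Hopf type, and let $\Sigma$ be the quotient of the unit sphere of $S$ by $[K,K]=\Sp(1)$. This is a round $4$-sphere of radius $1/2$. The normalizer of $\Sp(1)$ in $\OO(\HH^2)$ is $\Sp(2)\cdot\Sp(1)$, and it induces $\SO(5)$ on $\HH P^1$. Hence an orientation of $\HH P^1$, fixed once and for all, orients every such $\Sigma$.

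\begin{lemma}\label{L:hopf}
Let $K\subset\OO(S)$ and $K'\subset\OO(S')$ be of Hopf type. Every isometry $\psi:S/K\to S'/K'$ is induced by an isometry $\Sigma\to\Sigma'$, unique up to $K'$. The latter preserves orientation if and only if $\psi$ lifts.
\end{lemma}
\begin{proof}
By (F3), $\psi$ preserves the origin. The first claim is clear when $\dim K=\dim K'=3$. Otherwise $\psi$ is an isometry between quotients of $\Sigma$ and $\Sigma'$ by circles, without boundary. After rescaling, these are circle actions on $\R^5$, to which Lemmas \ref{L:torus} and \ref{L:basic}(b) apply.

An orientation-preserving isometry $\Sigma\to\Sigma'$ is induced by an element of $\Sp(2)$. Conversely, a lift of $\psi$ conjugates $[K,K]$ to $[K',K']$, and so induces an orientation-preserving isometry $\Sigma\to\Sigma'$.
\end{proof}

Suppose that $q$ and $q'$ are Hopf points with $\varphi(\pi(q))=\pi'(q')$. The \emph{sign} $\varepsilon_\varphi(\pi(q))$ is $+1$ if the isometry of $4$-spheres inducing $\varphi_q$ preserves orientation, and $-1$ otherwise. By Lemmas \ref{L:germs}(b) and \ref{L:hopf},
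\begin{equation}\label{E:sign}
\varepsilon_\varphi(\pi(q))=+1\iff\varphi\text{ lifts near }q.
\end{equation}
In particular the sign does not depend on any choices.

The groups of Hopf type enter the proof of Theorem \ref{MT} through the following lemma.

\begin{lemma}\label{L:small}
Suppose that $G$ is connected and non-abelian, and that its null cone $\cN\subset V\otimes\C$ has codimension at most three. Then the codimension equals three, $\g$ is $\su(2)$ or $\su(2)\oplus\R$, and either $G$ is of Hopf type or
\[\tr_V(\xi^2)=\kappa\,\tr_\g((\ad\xi)^2)\quad\text{on }\su(2),\qquad\text{with }\kappa\neq1.\]
\end{lemma}
\begin{proof}
Let $r$ be the rank of $G$, and $z$ the multiplicity of the zero weight in $V$. By the Hilbert--Mumford criterion, $\cN$ is a finite union of sets $G_\C W^+$, where $W^+$ is the sum of the positive weight spaces of a one-parameter subgroup. Such a space is stable under a Borel subgroup, and has dimension at most $(n-z)/2$ by self-duality. Thus $\dim\cN\leq(n-z)/2+(\dim G-r)/2$. Since $c=n-\dim G$,
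\begin{equation}\label{E:null}
c+r+z\leq2\codim\cN\leq6.
\end{equation}

If $\g$ is $\su(2)$, $\su(2)\oplus\su(2)$ or $\spp(2)$, and $z=0$, then $4$ divides $n$. Indeed, on each irreducible summand the center of some simply connected simple factor acts by $-1$, and the representations of that factor with this property are quaternionic.

Suppose $c=3$. For $q\neq0$ the slice representation fixes $q$, so $G_q$ is finite by (F4) applied to $S_q$. This forces $r=1$ and $z=0$. Then $n=6$, which is impossible. Hence $c\geq4$, and \eqref{E:null} gives $\codim\cN=3$ and $r\leq2$.

Suppose that $G$ is semisimple of rank two, so that $c=4$ and $z=0$. Every representation of $G_2$ has a zero weight. For $\su(2)\oplus\su(2)$ and $\spp(2)$ we would have $n=10$ and $n=14$, which are not divisible by $4$. For $\su(3)$ we have $n=12$, and all summands are of complex type, so $V$ is $\C^3\oplus\C^3$ or $S^2\C^3$. Up to trivial factors, the first has the slice representation $(\SU(2),\C^2)$ at $(e_1,0)$, and the second has $(\SO(3),\R^5)$ at the identity matrix. Both contradict (F4).

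So $\g$ is as claimed, and $n\leq8$ by \eqref{E:null}. The sum of the squares of the weights of $\su(2)$ is $4$ on $\HH$, is $8$ on the adjoint representation $\R^3$, and is larger on all other non-trivial real irreducible representations. If $\kappa=1$, the non-trivial part of $V$ under $\su(2)$ is therefore $\R^3$ or $\HH^2$. In the first case the connected center acts trivially on $\R^3$, so $V/G$ splits off a ray, contrary to \eqref{E:star}. In the second case $V=\HH^2$ and $G$ is of Hopf type.
\end{proof}

\section{Lifting isometries}\label{S:lifting}

The main step is the following local-to-global statement.

\begin{proposition}\label{P:global}
Let $G$ and $G'$ be connected and non-trivial. Suppose that $\varphi$ preserves the origin and lifts near every $q\neq0$. Then $\varphi$ lifts, or both $G$ and $G'$ are of Hopf type.
\end{proposition}
\begin{proof}
We use the notation of Section \ref{S:complex}. Let $X=\PP(W\setminus\cN)$, an open subset of $\PP(W)$, and let $\ell=\PP(P\otimes\C)\subset X$ be the line given by Lemma \ref{L:plane}.

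\medskip\noindent
\emph{Step 1: $W\setminus\cN$ is covered by open $\C^*$-invariant sets $U_\alpha$ with local biholomorphisms $u_\alpha:U_\alpha\to W'$, homogeneous of degree one, such that $\rho'u_\alpha=\rho$.}

The set of points with such a neighborhood is open and $G_\C$-invariant, and the closure of any orbit outside $\cN$ contains a non-zero closed orbit. So it suffices to treat a point $y=a+ib$ with $b\in\nu_a$. Multiplying by $i$ if necessary, we may assume $a\neq0$. Let $\m$ be a complement of $\g_a$ in $\g$, and define
\[\Theta:(\m\oplus\nu_a)\otimes\C\to W,\qquad\Theta(\xi,v)=\exp(\xi)v.\]
Its derivative at $(0,y)$ is $(\xi,v)\mapsto\xi y+v$. This is invertible provided that the bilinear form
\[\langle\xi y,\eta a\rangle=\langle\xi a,\eta a\rangle+i\langle\xi b,\eta a\rangle\]
on $\m\otimes\C$ is non-degenerate. On $\m$ its real part is positive definite, and its imaginary part is symmetric because $\langle b,[\xi,\eta]a\rangle=0$. Simultaneous diagonalization shows that it is non-degenerate.

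By hypothesis there is $\Lambda:\nu_a\to\nu_{a'}$ as in \eqref{E:Lambda}. Since $\Lambda y=a'+i\Lambda b$ with $\Lambda b\in\nu_{a'}$, the analogous map $\Theta'$ is locally invertible at $(0,\Lambda y)$. Choose any linear isomorphism $L:\m\to\m'$. Then $u=\Theta'\circ(L\oplus\Lambda)\circ\Theta^{-1}$ is biholomorphic near $y$ and satisfies $\rho'u=\rho$. It commutes with scalars near $1$, so it extends by homogeneity to a conical neighborhood of $y$.

\medskip\noindent
\emph{Step 2: a principal bundle on $X$, trivial on $\ell$.}

By \eqref{E:compare}, $u_\alpha=g_{\alpha\beta}u_\beta$ on $U_\alpha\cap U_\beta$. By uniqueness, the $g_{\alpha\beta}$ are invariant under scaling and form a cocycle. They define a holomorphic principal $G'_\C$-bundle $\cP$ on $X$. Let $\cW$ and $\cA$ be the vector bundles associated with the representations $W'$ and $\g'\otimes\C$. Both are self-dual, and the $u_\alpha$ glue to a section $u$ of $\cW(1)$.

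Let $\Lambda$ be as in \eqref{E:Lambda} at the point $p$ of Lemma \ref{L:plane}. On $U_\alpha\cap(P\otimes\C)$, which lies in $W_\pr$, we have $u_\alpha=h_\alpha\Lambda$ for a unique holomorphic, scale-invariant map $h_\alpha$ to $G'_\C$. Thus $g_{\alpha\beta}=h_\alpha h_\beta^{-1}$ there, and $\cP|_\ell$ is trivial.

\medskip\noindent
\emph{Step 3: if $t$ is the hyperplane class, then in $H^*(X;\R)$ we have}
\begin{equation}\label{E:chern}
\ch_2(\cW)=\ch_2(\cA),\qquad t\cdot\ch_2(\cA)=0.
\end{equation}

Choose homogeneous generating invariants $f_j$, of degrees $d_j$. The differentials of the $f_j$ at $y$, and those of the $f_j'$ at $u_\alpha(y)$, define maps of sheaves on $X$
\[W\otimes\cO\longrightarrow\bigoplus_j\cO(d_j-1)\longleftarrow\cW.\]
They have the same image $\cE$, because $f_j'u_\alpha=f_j$ and $du_\alpha$ is invertible. On $W_\pr$, a local section of the first kernel has the form $y\mapsto\xi(y)y$ for a unique holomorphic map $\xi$ to $\g\otimes\C$, homogeneous of degree $-1$. This map extends across $W\setminus W_\pr$ by Lemma \ref{L:plane}. In the same way, local sections of the second kernel have the form $y\mapsto\eta(y)u_\alpha(y)$. We obtain exact sequences
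\begin{gather*}
0\to\g\otimes\cO(-1)\to W\otimes\cO\to\cE\to0,\\
0\to\cA(-1)\to\cW\to\cE\to0.
\end{gather*}
The fiber product of $W\otimes\cO$ and $\cW$ over $\cE$ is an extension of $W\otimes\cO$ by $\cA(-1)$, and also an extension of $\cW$ by $\g\otimes\cO(-1)$. So it is a vector bundle, and computing its Chern character in both ways gives
\[\ch(\cW)-n=e^{-t}\,\bigl(\ch(\cA)-\dim G\bigr).\]
The bundle $\cA$ has rank $\dim G$, and $\ch_k$ of a self-dual bundle vanishes for odd $k$. The terms in $H^4$ and $H^6$ now give \eqref{E:chern}.

\medskip\noindent
\emph{Step 4: if $\ch_2(\cW)$ vanishes on a projective plane $\Pi$ with $\ell\subset\Pi\subset X$, then $\varphi$ lifts.}

The two arguments in this step are adapted from classical ones for bundles on projective spaces, the second from Horrocks' reduction to a plane, see \cite{OSS}. Put $F=\cW|_\Pi$. As $F|_\ell$ is trivial, $H^0(F(-k))\cong H^0(F(-k-1))$ for all $k\geq1$, so these groups vanish. Hence $H^0(F)$ injects into $H^0(F|_\ell)=\C^n$, and $H^2(F)=0$ by Serre duality. Riemann--Roch gives $\chi(F)=n$, so the injection is bijective. The evaluation map $H^0(F)\otimes\cO\to F$ is thus invertible along $\ell$. Its determinant is a section of a trivial line bundle, so it is invertible everywhere. Fix a trivialization $F\cong W'\otimes\cO_\Pi$ which agrees at one point with one of the charts defining $\cW$.

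Let $I$ be the ideal sheaf of $\Pi$, and let $\Pi_k$ be the infinitesimal neighborhood defined by $I^{k+1}$. The sheaf $I^k/I^{k+1}$ is a sum of copies of $\cO_\Pi(-k)$, and line bundles on $\Pi$ have no first cohomology. Therefore the trivialization extends, uniquely and compatibly, to every $\Pi_k$. The same filtration gives
\[H^0(\Pi_k,\cO)=\C,\qquad H^0(\Pi_k,\cO(1))=W^*\qquad(k\geq1).\]
In these trivializations the section $u$ becomes a linear map $\Phi\in\Hom(W,W')$, independent of $k\geq1$.

A homogeneous invariant $f'$ defines a polynomial function on the fibers of $\cW$, and $f'(u)=f$. In our trivialization over $\Pi_k$ the coefficients of this function are constant, and by the normalization at one point they are those of $f'$. So the polynomial $f'\Phi-f$ vanishes to infinite order along $\Pi$, and is zero. Thus $\rho'\Phi=\rho$, and $\varphi$ lifts by Lemma \ref{L:real}.

\medskip\noindent
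\emph{Step 5: conclusion.}

Since $\ell$ misses $\PP(\cN)$, so does a generic projective subspace containing $\ell$ of dimension less than $\codim\cN$. If $\codim\cN\geq4$, take $\ell\subset\Pi\subset\PP^3\subset X$. Multiplication by $t$ is injective on $H^4(\PP^3)$, so $\ch_2(\cW)$ vanishes there by \eqref{E:chern}, and $\varphi$ lifts by Step 4.

By Lemma \ref{L:germs}(b), the hypotheses also hold for $\varphi^{-1}$. In view of Lemma \ref{L:torus}, we may therefore assume that both groups are non-abelian and both null cones have codimension at most three. By symmetry, it remains to show that $\varphi$ lifts when $G'$ is not of Hopf type.

Lemma \ref{L:small} for $G$ gives $\codim\cN=3$, so there is a plane $\Pi$ with $\ell\subset\Pi\subset X$. The same lemma for $G'$ gives $\kappa\neq1$ such that the invariant quadratic form $\tr_{V'}(\xi^2)-\kappa\tr_{\g'}((\ad\xi)^2)$ vanishes on $\su(2)$. This form is then a multiple of $(d\lambda)^2$ for some character $\lambda$ of $G'$. By Chern--Weil theory, $\ch_2(\cW)-\kappa\ch_2(\cA)$ is a multiple of the square of the first Chern class of the line bundle associated with $\lambda$. This line bundle is trivial on $\ell$, hence on $\Pi$. So on $\Pi$ we have both $\ch_2(\cW)=\kappa\ch_2(\cA)$ and $\ch_2(\cW)=\ch_2(\cA)$. Thus $\ch_2(\cW)$ vanishes on $\Pi$, and Step 4 applies.
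\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Suppose first that $G$ is of Hopf type and $G'$ is connected without trivial factors. For $q\neq0$ we have $\dim G_q\leq1$, so $\varphi_q$ is a map of points or lifts by Lemma \ref{L:torus}. Both alternatives in Proposition \ref{P:global} then imply that $G'$ is of Hopf type. Applying this observation to the maps $\varphi_q$, we see that every isometry takes Hopf orbits to Hopf orbits.

By \eqref{E:sign} and Lemma \ref{L:basic}(b), it remains to prove that if $\varphi$ lifts near every Hopf point, then it lifts. We use induction on $\dim G$, the case $\dim G=0$ being contained in Lemma \ref{L:cover}. By Lemmas \ref{L:cover} and \ref{L:germs}(b) we may replace $\varphi$ by $\varphi^\perp$. So the groups are connected, there are no trivial factors, and $\varphi$ preserves the origin.

Let $q\neq0$, so that $\dim G_q<\dim G$. By Lemma \ref{L:germs}(a), $d\varphi_q$ lifts near every short Hopf point of $(G_q,\nu_q)$, and by scaling near all of its Hopf points. By induction $d\varphi_q$ lifts, so $\varphi$ lifts near $q$. Proposition \ref{P:global} now shows that $\varphi$ lifts, unless $G$ is of Hopf type. In that case the origin is a Hopf point, and $\varphi=d\varphi_0$ lifts by hypothesis and Lemma \ref{L:germs}(b).
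\end{proof}

\begin{remark}\label{R:boundary}
Condition \eqref{E:star} cannot be dropped. The product action of $\SO(2)\times\SO(3)$ on $\R^2\oplus\R^3$ has no Hopf points, but, as observed in \cite{Mendes21}, the reflection of its quotient does not lift. Our results do still describe $\Isom(V/G)$ whenever some representation with the same orbit space satisfies \eqref{E:star}.
\end{remark}

\begin{remark}
The orthogonal modules for which \cite{Schwarz14} exhibits non-liftable automorphisms are the complexifications of $(\operatorname{Spin}(7),5\R^8)$, $(G_2,4\R^7)$ and $(\SU(2),2\C^2)$. All of them have Hopf points. Indeed, up to trivial factors, each term in the sequence
\[(\operatorname{Spin}(7),5\R^8),\quad(G_2,4\R^7),\quad(\SU(3),3\C^3),\quad(\SU(2),2\C^2)\]
is a slice representation of the preceding one.
\end{remark}

\section{Computing the full isometry group}\label{S:computing}

By Lemma \ref{L:basic}(b), $N(G)/G$ embeds in $\Isom(SV/G)$ as the subgroup of isometries that lift. We now use Theorem \ref{MT} to compare the two groups, and then construct isometries of negative sign.

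\begin{proof}[Proof of Theorem \ref{MT:rigid}]
Without Hopf points every isometry lifts, by Theorem \ref{MT}, and this gives the first two assertions. Let $q$ be a Hopf point. As a $\g_q$-module, $V$ is the sum of $\g/\g_q$, of $\HH^2$, and of a trivial module. For a unit imaginary quaternion $\xi\in\spp(1)=[\g_q,\g_q]$, it follows that
\[\tr_V(\xi^2)-\tr_\g((\ad\xi)^2)=\tr_{\HH^2}(\xi^2)-\tr_{\spp(1)}((\ad\xi)^2)=-8+8=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:index}]
The Hopf orbits form a union of strata, so $h$ is finite. Let $q$ be a Hopf point and $x\in\nu_q$. If $x$ has a non-zero component in $S_q$, its isotropy group has dimension at most one, so $x$ is not a Hopf point of the slice. Otherwise $(d\varphi_q)_x=\varphi_q$. By Lemma \ref{L:germs} and \eqref{E:sign}, the function $\varepsilon_\varphi$ is therefore locally constant, and there are at most $2^h$ possibilities for it.

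From the definition, $\varepsilon_{\varphi\theta}=(\varepsilon_\varphi\circ\theta)\,\varepsilon_\theta$. Hence $\varepsilon_\varphi=\varepsilon_\theta$ if and only if $\varphi\theta^{-1}$ has sign $+1$ everywhere, which by Theorem \ref{MT} means that $\varphi\theta^{-1}\in N(G)/G$. The index is thus the number of sign functions that occur.

For $\Sp(1)^h$ acting on $(\HH^2)^h$, the Hopf points are those with exactly one vanishing $\HH^2$-component, and they form $h$ connected components. Reflections of the individual $4$-spheres realize all $2^h$ sign functions.
\end{proof}

\begin{example}\label{Ex:det}
Let $\SU(m)$, $m\geq2$, act by left multiplication on complex $m\times m$ matrices, with orbit space $Y$. The orbit of $A$ is determined by $H=A^*A$ and $d=\det A$, which are subject only to $H\geq0$ and $|d|^2=\det H$. We claim that
\[\sigma:Y\to Y,\qquad\sigma(H,d)=(H,\bar d),\]
is an isometry. On the orbits of invertible matrices, use $H$ and $\theta=\arg d$ as coordinates. The gradient $\nabla\theta=i(AA^*)^{-1}A$ is tangent to the $\U(m)$-orbit of $A$, so it is orthogonal to the gradients of the entries of $H$. The inner products of the latter gradients depend only on $H$, as does $|\nabla\theta|^2=\tr H^{-1}$. Thus $\theta\mapsto-\theta$ preserves the quotient metric. Singular matrices have real codimension two, so the claim follows by completion.

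The non-principal orbits are those of rank at most $m-2$. They have codimension five in $Y$, so $Y$ has no boundary. For $m=2$ this is the Hopf action: $d$ and the traceless part of $H$ are linear coordinates on $\R^5\supset\Sigma$, and $\sigma$ is a reflection. In general $q=\operatorname{diag}(I_{m-2},0)$ is a Hopf point, $S_q$ is the lower right $2\times2$ block, and $\sigma_q$ is this same reflection. So $\sigma$ does not lift.
\end{example}

\begin{remark}
The complexification of Example \ref{Ex:det} is $\SL_m$ acting on $m\C^m\oplus m(\C^m)^*$, and $\sigma$ fixes the contractions while exchanging the two determinants. For $m\geq3$, the arXiv version of \cite{Schwarz14} includes this module in a family with the lifting property. It appears to belong among the exceptions instead: a linear lift would normalize $\SL_m$, and the elements of the normalizer that exchange the determinants also transpose the matrix of contractions.
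\end{remark}

\begin{proof}[Proof of Theorem \ref{MT:example}]
Regard $v_1,v_2,v_3$ as the columns of a matrix $A$, and use Example \ref{Ex:det} with $m=3$. Both groups act effectively, and contain $\SU(3)$ as a normal subgroup acting by left multiplication. Both quotient groups are circles, with parameter $\zeta$ in the first case and $\zeta=\det k$ in the second. They act on $Y$ by fixing $H_{11},H_{22},H_{33},H_{23}$, and by
\[(H_{12},H_{13},d)\mapsto(\zeta^{-1}H_{12},\ \zeta^{-1}H_{13},\ \zeta^{\pm1}d),\]
with exponent $+1$ in the first case and $-1$ in the second. So $\sigma$ intertwines the two circle actions, and induces an isometry between the two orbit spaces.

These spaces have dimension nine. A matrix with non-trivial isotropy either has rank at most one or satisfies $H_{12}=H_{13}=d=0$. These conditions define subsets of $Y$ of dimensions five and four, so there is no boundary. By (F1), any representation with the same orbit space has dimension at least $18$, so its group has dimension at least $9$. Hence both representations are reduced.

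By Lemma \ref{L:basic}(b), an orbit-equivalence would make the two groups isomorphic. But the center of $\U(3)$ is connected, and that of $\SU(3)\times\U(1)$ is not.
\end{proof}

\begin{thebibliography}{GKW21}

\bibitem[AR15]{AR15}
M.~M. Alexandrino and M.~Radeschi, \emph{Isometries between leaf spaces}, Geom. Dedicata \textbf{174} (2015), 193--201.

\bibitem[AR17]{AR17}
M.~M. Alexandrino and M.~Radeschi, \emph{Smoothness of isometric flows on orbit spaces and applications}, Transform. Groups \textbf{22} (2017), 1--27.

\bibitem[FY94]{FY94}
K.~Fukaya and T.~Yamaguchi, \emph{Isometry groups of singular spaces}, Math. Z. \textbf{216} (1994), 31--44.

\bibitem[GKW21]{GKW}
C.~Gorodski, A.~Kollross, and B.~Wilking, \emph{Actions on positively curved manifolds and boundary in the orbit space}, arXiv:2112.00513.

\bibitem[GL14]{GL14}
C.~Gorodski and A.~Lytchak, \emph{On orbit spaces of representations of compact Lie groups}, J. Reine Angew. Math. \textbf{691} (2014), 61--100. Numbering as in arXiv:1109.1739.

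\bibitem[KN79]{KN79}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem[Kut11]{Kuttler11}
J.~Kuttler, \emph{Lifting automorphisms of generalized adjoint quotients}, Transform. Groups \textbf{16} (2011), 1115--1135.

\bibitem[Lan20]{Lange20}
C.~Lange, \emph{Orbifolds from a metric viewpoint}, Geom. Dedicata \textbf{209} (2020), 43--57.

\bibitem[Lun73]{Luna73}
D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire \textbf{33} (1973), 81--105.

\bibitem[Men20]{Mendes21}
R.~A.~E. Mendes, \emph{Lifting isometries of orbit spaces}, arXiv:2004.00097.

\bibitem[OSS80]{OSS}
C.~Okonek, M.~Schneider, and H.~Spindler, \emph{Vector bundles on complex projective spaces}, Progr. Math. 3, Birkh\"auser, 1980.

\bibitem[Sch80]{Schwarz80}
G.~W. Schwarz, \emph{Lifting smooth homotopies of orbit spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{51} (1980), 37--135.

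\bibitem[Sch89]{Schwarz89}
G.~W. Schwarz, \emph{The topology of algebraic quotients}, Topological methods in algebraic transformation groups, Progr. Math. 80, Birkh\"auser, 1989, 135--151.

\bibitem[Sch14]{Schwarz14}
G.~W. Schwarz, \emph{Quotients, automorphisms and differential operators}, J. Lond. Math. Soc. (2) \textbf{89} (2014), 169--193; arXiv:1201.6369.

\bibitem[Swa02]{Swartz02}
E.~Swartz, \emph{Matroids and quotients of spheres}, Math. Z. \textbf{241} (2002), 247--269.

\end{thebibliography}

\end{document}
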